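\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\title{A short proof of the classification of\\ unavoidable Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\eqdef}{\stackrel{\text{\tiny{def}}}{=}}
\newcommand*{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tv}{Tv}

\begin{document}

\maketitle

\begin{abstract}
Bukh, Loh and Nivasch conjectured that the Tverberg partitions that show up in every long generic point sequence in $\R^d$ are precisely the \emph{colorful} ones, and they proved several cases with $d\le 4$. P\'or proved the conjecture in general.

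We give a short proof of P\'or's theorem, for all dimensions and any number of parts. An identity between cross-ratios of five points shows that every long sequence has a subsequence that grows rapidly in suitable coordinates. We then determine the Tverberg partitions of such a subsequence by averaging and by counting linear equations. Besides linear algebra, the only tool is Ramsey's theorem.

{\bf Keywords:} Cross-ratio, geometric predicate, Ramsey theory, Tverberg's theorem.
\end{abstract}

\section{Introduction}

Let $\Phi$ be a \emph{predicate} on $k$-tuples of points of $\R^d$, that is, a condition determined by the signs of finitely many nonzero polynomials in their coordinates. Following Bukh, Loh and Nivasch~\cite{BLN}, we call a point sequence \emph{$\Phi$-generic} if these polynomials are nonzero on all $k$-tuples of distinct terms of the sequence. The predicate \emph{occurs} in a sequence if it holds for some subsequence of length $k$. It is \emph{unavoidable} if, for some $N$, it occurs in all $\Phi$-generic sequences of length at least $N$.

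For instance, five points in the plane with no three on a line always include the vertices of a convex quadrilateral, so convex position of four points is unavoidable. This paper is about the predicates that come from Tverberg's theorem.

\subsection{Tverberg partitions}

Throughout, $d\ge 1$ and $r\ge 2$ are integers, $[n]\eqdef\{1,\ldots,n\}$, and
\[
T=T(d,r)\eqdef (r-1)(d+1)+1.
\]
A \emph{Tverberg type} is a partition $\mathcal I=\{I_1,\ldots,I_r\}$ of $[T]$ into $r$ parts. It is a \emph{Tverberg partition} of a sequence $(p_1,\ldots,p_T)$ in $\R^d$ if
\[
\bigcap_{j=1}^r \conv\{p_i : i\in I_j\}\neq\emptyset,
\]
and we write $\tv_{\mathcal I}$ for this predicate. Tverberg~\cite{Tve} proved that every sequence of $T$ points has a Tverberg partition. The question is which types can be forced by passing to a subsequence of a much longer sequence.

\begin{definition}
Let $z_s\eqdef s(r-1)+1$ for $0\le s\le d+1$. The \emph{blocks} of $[T]$ are the intervals
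\[
B_s\eqdef\{z_s,z_s+1,\ldots,z_{s+1}\},\qquad 0\le s\le d.
\]
A Tverberg type is \emph{colorful} if every part meets every block in exactly one element.
\end{definition}

Thus there are $d+1$ blocks of size $r$, and consecutive blocks share an endpoint. For $d=2$ and $r=3$ the blocks are $\{1,2,3\}$, $\{3,4,5\}$, $\{5,6,7\}$, and the type $\bigl\{\{1,5\},\{2,4,6\},\{3,7\}\bigr\}$ is colorful.

Points of $\R^d$ are in \emph{general position} if every $d+1$ of them are affinely independent. We prove the following.

\begin{theorem}[P\'or]\label{thm_main}
For all $d$ and $n$ there is an $N$ such that every sequence of $N$ points in general position in $\R^d$ has a subsequence $P$ of length $n$ with the following property. For every $r\ge 2$ and every subsequence $P'$ of $P$ of length $T(d,r)$, the Tverberg partitions of $P'$ are exactly the colorful types.
\end{theorem}

\begin{corollary}\label{cor_main}
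Let $\mathcal I$ be a Tverberg type, with $d$ and $r$ arbitrary. Then $\tv_{\mathcal I}$ is unavoidable when $\mathcal I$ is colorful, and $\neg\tv_{\mathcal I}$ is unavoidable when it is not.
\end{corollary}

Corollary~\ref{cor_main} is Conjecture~1.3 of~\cite{BLN}. The main theorem of that paper, Theorem~1.4, establishes it for $d\le2$, for several families of types with $d=3$, and for the ``zigzag'' types with $d=4$.

\subsection{Proof strategy}

The proof goes through the following class of sequences.

\begin{definition}\label{def_stretched}
Let $q>1$. A sequence $(p_1,\ldots,p_n)$ in $\R^d$ is \emph{$q$-stretched} if the space of affine functions $\R^d\to\R$ has a basis $g_0,\ldots,g_d$ such that all the values $g_s(p_i)$ are positive, and the ratios $h_s\eqdef g_s/g_{s-1}$ satisfy
\begin{equation}\label{eq_stretched}
h_s(p_{i'})\ge q\,h_s(p_i)\qquad\text{for all $s\in[d]$ and all $i<i'$.}
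\end{equation}
\end{definition}

The model example is $p_i=(q^i,q^{2i},\ldots,q^{di})$, with $g_0=1$ and with $g_1,\ldots,g_d$ the coordinate functions.

We first show that every long sequence has a stretched subsequence. For $g_s(x)$ we take the determinant formed by $s$ points from the beginning of the sequence, the point $x$, and $d-s$ points from the end. Then $h_s(p_{i'})/h_s(p_i)$ is a cross-ratio, and it is unavoidable that this cross-ratio exceeds~$2$.

We then find the Tverberg partitions of a stretched sequence. Each $g_s$ may be multiplied by a positive constant, and we use this freedom in two ways. To show that a Tverberg partition is colorful, we make all the $g_s$ equal at the common point of the convex hulls. To show that a colorful type is a Tverberg partition, we make $g_{s-1}$ and $g_s$ equal at the point shared by the blocks $B_{s-1}$ and $B_s$.

\subsection{Earlier work}

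Bukh, Loh and Nivasch~\cite{BLN} constructed arbitrarily long sequences whose Tverberg partitions are exactly the colorful ones. B\'ar\'any and P\'or, and also Mabillard and Wagner, observed that rapidly increasing points on the moment curve behave in the same way (see~\cite{Por}); related results are due to Perles and Sigron~\cite{PS}.

P\'or~\cite[Theorem~1.7]{Por} proved Theorem~\ref{thm_main}, stated for a fixed $r$ and for points in \emph{strong} general position. Frick and Jeffs~\cite{FJ} relaxed this hypothesis to general position by a separate argument. P\'or's theorem has been used to characterize weakly $d$-Tverberg complexes~\cite{FJ} and to settle the affine admissible-prescribable conjecture~\cite{BFS}. We know of no other proof of it.

The plan of passing through rapidly growing sequences is P\'or's. Definition~\ref{def_stretched} is essentially his notion of an ordered $q$-pseudo-geometric sequence, and Lemma~\ref{lem_stretch} below is the part of~\cite[Theorem~1.3]{Por} that we need; its case $d=1$ goes back to Rosenthal~\cite{Ros}. P\'or proves it by induction on the dimension, with estimates for linear combinations that vanish at some early and some late terms. He then applies Ramsey's theorem again to compare the growth rates of the different ratios. Finally, he applies Cramer's rule to each type, and locates the dominant monomial in the resulting determinants of order $r(d+1)$.

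\paragraph{Our contribution.}
What is new here is the proof of each of the two steps. We also use functions that vanish at early and late terms, but we obtain the whole basis at once, with no induction. The comparison of growth rates and the search for dominant monomials are not needed at all: Lemmas~\ref{lem_only} and~\ref{lem_all} apply to every $2(d+1)^2$-stretched sequence.

The identity behind our five-point lemma is the classical pentagon relation for cross-ratios. We use it in the manner of the six-point lemma of~\cite{BLN}, to show that a predicate cannot fail on two overlapping tuples. Cross-ratios were used in Ramsey problems on the real line by Bukh and Matou\v{s}ek~\cite{BM}.

\subsection{Organization of the paper}

Section~\ref{sec_stretch} produces stretched subsequences. Section~\ref{sec_tverberg} determines their Tverberg partitions, and concludes with the proofs of Theorem~\ref{thm_main} and Corollary~\ref{cor_main}.

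\section{Long sequences contain stretched subsequences}\label{sec_stretch}

We use Ramsey's theorem~\cite{Ram} in its finite form: for all $k,c,m$ there is an $N$ such that, however the $k$-subsets of $[N]$ are colored with $c$ colors, some $m$-subset of $[N]$ has all its $k$-subsets of one color.

The next observation is immediate from Definition~\ref{def_stretched}.

\begin{observation}\label{obs_basic}
Let $P$ be $q$-stretched, with basis $g_0,\ldots,g_d$. Then every subsequence of $P$ is $q$-stretched, and the subsequence made of every $k$-th term is $q^k$-stretched. Moreover, \eqref{eq_stretched} remains true if each $g_s$ is multiplied by its own positive constant.
\end{observation}

\subsection{Some notation}

For points $x_0,\ldots,x_d\in\R^d$, let
\[
\Delta(x_0,\ldots,x_d)\eqdef\det\begin{bmatrix}1&\cdots&1\\ x_0&\cdots&x_d\end{bmatrix}.
\]
Call a sequence \emph{positive} if $\Delta>0$ on all its subsequences of length $d+1$.

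Let $L$ and $R$ be two point sequences, possibly empty, of total length $d-1$. With $L$ and $R$ understood, we write $\br{x,y}\eqdef\Delta(L,x,y,R)$, and we shorten $\br{x_i,x_j}$ to $\br{ij}$. Suppose that the sequence $(L,x_1,x_2,x_3,x_4,R)$ is positive, so that $\br{ij}>0$ for $i<j$. We define the \emph{cross-ratio}
\[
\rho(x_1,x_2,x_3,x_4)\eqdef\frac{\br{13}\br{24}}{\br{12}\br{34}}.
\]

Up to a constant factor, $\br{x,y}$ is the $2\times2$ determinant of the images of $(1,x)$ and $(1,y)$ in the two-dimensional quotient of $\R^{d+1}$ by the vectors $(1,p)$, $p\in L\cup R$. Hence the Pl\"ucker relation $\br{13}\br{24}=\br{12}\br{34}+\br{14}\br{23}$ holds, and therefore
\begin{equation}\label{eq_plucker}
\rho(x_1,x_2,x_3,x_4)-1=\frac{\br{14}\br{23}}{\br{12}\br{34}}>0.
\end{equation}

\subsection{The five-point lemma}

\begin{lemma}[Five-point lemma]\label{lem_five}
If the sequence $(L,x_1,\ldots,x_5,R)$ is positive, then $\rho(x_1,x_2,x_3,x_4)>2$ or $\rho(x_2,x_3,x_4,x_5)>2$.
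\end{lemma}

\begin{proof}
By \eqref{eq_plucker},
\begin{align*}
\bigl(\rho(x_1,x_2,x_3,x_4)-1\bigr)\bigl(\rho(x_2,x_3,x_4,x_5)-1\bigr)
&=\frac{\br{14}\br{23}}{\br{12}\br{34}}\cdot\frac{\br{25}\br{34}}{\br{23}\br{45}}\\
&=\frac{\br{14}\br{25}}{\br{12}\br{45}}=\rho(x_1,x_2,x_4,x_5)>1.
\end{align*}
The two factors on the left are positive, so one of them exceeds $1$.
\end{proof}

\subsection{The stretching lemma}

\begin{lemma}[Stretching lemma]\label{lem_stretch}
For all $d$, $n$ and $q>1$, every sufficiently long sequence in general position in $\R^d$ has a $q$-stretched subsequence of length $n$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs_basic}, it suffices to find a $2$-stretched subsequence of any given length $m\ge4$. By Ramsey's theorem we may assume that $\Delta$ has the same sign on all subsequences of length $d+1$. Since a reflection of $\R^d$ preserves being stretched, we may assume that the sequence is positive.

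For $s\in[d]$, define a predicate $\Psi_s$ on subsequences of length $d+3$ as follows. Write the subsequence as $(L,x_1,x_2,x_3,x_4,R)$ with $|L|=s-1$ and $|R|=d-s$; then $\Psi_s$ states that $\rho(x_1,x_2,x_3,x_4)>2$. By Ramsey's theorem with $2^d$ colors, there is a subsequence
\[
(a_1,\ldots,a_d,\;p_1,\ldots,p_m,\;b_1,\ldots,b_d)
\]
in which each $\Psi_s$ either always holds or always fails. This subsequence has at least $d+4$ points, so the five-point lemma excludes the second option. Thus every $\Psi_s$ always holds.

Define the affine functions
\[
g_s(x)\eqdef\Delta(a_1,\ldots,a_s,\;x,\;b_{s+1},\ldots,b_d),\qquad 0\le s\le d.
\]
They are positive at $p_1,\ldots,p_m$, because the sequence is positive. For $s<d$, the functions $g_{s+1},\ldots,g_d$ vanish at $a_{s+1}$ while $g_s$ does not. Since also $g_d\ne0$, the $d+1$ functions are linearly independent, and so they form a basis.

Now fix $s\in[d]$, and let $L\eqdef(a_1,\ldots,a_{s-1})$ and $R\eqdef(b_{s+1},\ldots,b_d)$. Then $g_s(x)=\br{a_s,x}$ and $g_{s-1}(x)=\br{x,b_s}$. Hence, for $i<i'$,
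\[
\frac{h_s(p_{i'})}{h_s(p_i)}=\frac{\br{a_s,p_{i'}}\br{p_i,b_s}}{\br{a_s,p_i}\br{p_{i'},b_s}}=\rho(a_s,p_i,p_{i'},b_s)>2,
\]
by $\Psi_s$. So $(p_1,\ldots,p_m)$ is $2$-stretched.
\end{proof}

\section{Tverberg partitions of stretched sequences}\label{sec_tverberg}

From now on let $q\eqdef2(d+1)^2$. In the next two lemmas, $(p_1,\ldots,p_T)$ is a $q$-stretched sequence of length $T=T(d,r)$, the functions $g_s$ and $h_s$ are as in Definition~\ref{def_stretched}, and $\mathcal I=\{I_1,\ldots,I_r\}$ is a Tverberg type.

\subsection{Only colorful types occur}

\begin{lemma}\label{lem_only}
If $\mathcal I$ is a Tverberg partition of $(p_1,\ldots,p_T)$, then $\mathcal I$ is colorful.
\end{lemma}

\begin{proof}
Let $x$ be a point common to the $r$ convex hulls. Each $g_s$ is positive at $x$, so we can rescale to have $g_0(x)=\cdots=g_d(x)=1$. Let $\bar g\eqdef(g_0+\cdots+g_d)/(d+1)$, and define
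\[
D_s\eqdef\{i\in[T] : g_s(p_i)\ge\bar g(p_i)\},\qquad 0\le s\le d.
\]
The affine function $g_s-\bar g$ vanishes at $x$, so it cannot be negative at all the points of one part. Hence $D_s$ meets every part, and in particular $|D_s|\ge r$.

Let $s\in[d]$, $i\in D_{s-1}$ and $i'\in D_s$. At any point of the sequence, each of $g_0,\ldots,g_d$ is less than $(d+1)\bar g$. Therefore $h_s(p_i)<d+1$ and $h_s(p_{i'})>1/(d+1)$. So $h_s(p_i)<q\,h_s(p_{i'})$, which by \eqref{eq_stretched} rules out $i'<i$. We conclude that $\max D_{s-1}\le\min D_s$, and consequently
\[
T-1\;\ge\;\sum_{s=0}^d(\max D_s-\min D_s)\;\ge\;(d+1)(r-1)\;=\;T-1.
\]
Equality holds throughout. This means that each $D_s$ consists of $r$ consecutive integers, that $D_0$ begins at $1$, and that $D_s$ begins where $D_{s-1}$ ends. In other words, $D_s=B_s$. So every block meets all $r$ parts, and $\mathcal I$ is colorful.
\end{proof}

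\subsection{All colorful types occur}

\begin{lemma}\label{lem_all}
If $\mathcal I$ is colorful, then $\mathcal I$ is a Tverberg partition of $(p_1,\ldots,p_T)$.
\end{lemma}

\begin{proof}
Rescale $g_1,\ldots,g_d$, in this order, to have $h_s(p_{z_s})=1$ for all $s\in[d]$. By \eqref{eq_stretched},
\begin{equation}\label{eq_threshold}
h_s(p_i)\le 1/q\quad\text{for $i<z_s$},\qquad h_s(p_i)\ge q\quad\text{for $i>z_s$}.
\end{equation}
Let $\mu_i\eqdef\max_s g_s(p_i)$ and $w_{s,i}\eqdef g_s(p_i)/\mu_i$.

\begin{claim}
We have $w_{s,i}=1$ if $i\in B_s$, and $0<w_{s,i}\le1/q$ otherwise.
\end{claim}

\begin{proof}
We use \eqref{eq_threshold}. If $z_s\le i\le z_{s+1}$, then $h_t(p_i)\ge1$ for $t\le s$ and $h_t(p_i)\le1$ for $t>s$. So $g_0(p_i)\le\cdots\le g_s(p_i)\ge\cdots\ge g_d(p_i)$, and $w_{s,i}=1$. If $i<z_s$, then $s\ge1$ and $g_s(p_i)\le g_{s-1}(p_i)/q\le\mu_i/q$. If $i>z_{s+1}$, then $s<d$ and $g_s(p_i)\le g_{s+1}(p_i)/q\le\mu_i/q$.
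\end{proof}

Consider the following linear system in the unknowns $\alpha_1,\ldots,\alpha_T$:
\begin{equation}\label{eq_system}
\sum_{i\in I_1}\alpha_iw_{s,i}=\sum_{i\in I_2}\alpha_iw_{s,i}=\cdots=\sum_{i\in I_r}\alpha_iw_{s,i},\qquad 0\le s\le d.
\end{equation}
It consists of $(d+1)(r-1)=T-1$ homogeneous equations, so it has a nonzero solution. Scale this solution so that $|\alpha_i|\le1$ for all $i$, and $\alpha_i=1$ for some $i$. We will show that all the $\alpha_i$ are positive.

Let $y_s$ be the common value of the sums in row $s$ of \eqref{eq_system}. Let $i\in B_s$, and let $I_j$ be the part containing $i$. As $\mathcal I$ is colorful, $I_j$ has at most $d$ other elements, and none of them lies in $B_s$. By the claim, the sum over $I_j$ in row $s$ consists of $\alpha_i$ and at most $d$ further terms, each of absolute value at most $1/q$. Thus
\[
|\alpha_i-y_s|\le d/q\qquad\text{for all $i\in B_s$}.
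\]
So within a block the $\alpha_i$ differ by at most $2d/q$. There are $d+1$ blocks, and consecutive ones overlap. Hence any two of the $\alpha_i$ differ by at most $2d(d+1)/q<1$. One of them equals $1$, so they are all positive.

Finally, let $\beta_i\eqdef\alpha_i/\mu_i>0$. By \eqref{eq_system}, the sum $\sum_{i\in I_j}\beta_i\,g(p_i)$ is independent of $j$ when $g$ is one of $g_0,\ldots,g_d$, and therefore when $g$ is any affine function. Taking for $g$ the constant $1$ and the coordinate functions, we see that the point
\[
\sum_{i\in I_j}\beta_ip_i\Big/\sum_{i\in I_j}\beta_i
\]
is independent of $j$. It lies in all $r$ convex hulls.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The stretching lemma gives a $q$-stretched subsequence $P$ of length $n$. Every subsequence $P'$ of $P$ is $q$-stretched as well, and $q$ does not depend on $r$. Apply Lemmas~\ref{lem_only} and~\ref{lem_all} to $P'$.
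\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_main}]
Let $N$ be given by Theorem~\ref{thm_main} for $n=T(d,r)$, and take a $\tv_{\mathcal I}$-generic sequence of length at least $N$. A sufficiently small perturbation does not change the sign of any polynomial defining $\tv_{\mathcal I}$, so it does not change which subsequences satisfy $\tv_{\mathcal I}$. Hence we may assume that the sequence is in general position. Theorem~\ref{thm_main} now gives a subsequence that satisfies $\tv_{\mathcal I}$ if $\mathcal I$ is colorful, and $\neg\tv_{\mathcal I}$ otherwise.
\end{proof}

\begin{remark}
Lemmas~\ref{lem_only} and~\ref{lem_all} apply in particular to the points $(q^i,q^{2i},\ldots,q^{di})$, $i\in[n]$. So these explicit sequences avoid $\neg\tv_{\mathcal I}$ for every colorful $\mathcal I$, and avoid $\tv_{\mathcal I}$ for every other $\mathcal I$. This recovers~\cite[Theorem~1.2]{BLN} as well.
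\end{remark}

\end{document}
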